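# A short two-point proof of $C^{1,\alpha}$ regularity under a $b$-convexity constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhou proved interior $C^{1,\alpha}$ regularity for minimizers of principal–agent type functionals over $b$-convex functions. We give a short, self-contained proof. We take the supports of the minimizer at two points and use their midpoint, slightly raised, as a competitor. This gives the Hölder estimate directly, with explicit dependence on the distance to the boundary. The argument also extends from non-negative cross-curvature to the weak Ma–Trudinger–Wang condition.

## 1. The theorem

Let $X,Y\subset\mathbb R^n$ be bounded open sets. We assume the conditions of Figalli, Kim and McCann [FKM].

- **(B0)** $b\in C^4(\overline X\times\overline Y)$.
- **(B1)** For all $(x,y)\in\overline X\times\overline Y$, the maps $b_y(\cdot,y)$ on $\overline X$ and $b_x(x,\cdot)$ on $\overline Y$ are diffeomorphisms onto their ranges.
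- **(B2)** The sets $b_y(X,y)$ and $b_x(x,Y)$ are convex.
- **(B3)** $\partial_s^2\partial_t^2\,b(x(s),y(t))\ge0$ at $s=t=0$ whenever $s\mapsto b_y(x(s),y(0))$ or $t\mapsto b_x(x(0),y(t))$ is affine.

By compactness, the maps in (B1) are uniformly bi-Lipschitz. By (B1) and (B2), $X$ is a Lipschitz domain. Let $y_b(x,\cdot)$ be the inverse of $b_x(x,\cdot)$.

A function $b(\cdot,y)+a$ with $y\in\overline Y$ and $a\in\mathbb R$ is called *$b$-affine*. A real-valued supremum $u$ of $b$-affine functions is called *$b$-convex*. Such a $u$ is Lipschitz on $\overline X$. For each $x$, the set
$$\partial^bu(x)=\{y\in\overline Y:\ b(\cdot,y)-u\text{ attains its maximum at }x\}$$
is nonempty. Its elements satisfy $b_x(x,y)=Du(x)$ whenever $u$ is differentiable at $x\in X$.

We minimize
$$L(u)=\int_X\big[F^1(x,y_b(x,Du))+F^0(x,u)\big]\,dx$$
over the set $U_0$ of $b$-convex functions lying above a given $b$-affine function. Put
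$$A(x,y)=D_p\big[F^1(x,y_b(x,p))\big]\big|_{p=b_x(x,y)}.$$
Following [WZ], we assume that for some $q>1$ and $\delta,M>0$, and for all $x\in X$ and $y,y'\in\overline Y$:

- **(H1)** $F^1(x,y')-F^1(x,y)\ge A(x,y)\cdot(p'-p)+\delta|p'-p|^q$, where $p=b_x(x,y)$ and $p'=b_x(x,y')$.
- **(H2)** $|\partial_zF^0(x,z)|\le\eta(z)$, where $\eta\in L^\infty_{\rm loc}(\mathbb R)$.
- **(H3)** $|A(x,y)|\le M$ and $|\operatorname{div}_xA(x,y)|\le M$.

In [WZ] the bound in (H3) is written as a locally bounded function $g(y)$. It can be taken constant there, since the integrand is assumed smooth on the whole space and $Y$ is bounded. Section 4.2 treats rougher integrands and shows that the theorem fails if $g$ is allowed to blow up at $\partial Y$.

**Theorem.** *Assume (B0)–(B3) and (H1)–(H3), and let $u$ minimize $L$ over $U_0$. Then for all distinct $x_0,x_1\in X$ and all $y_i\in\partial^bu(x_i)$,*
$$|y_1-y_0|^{q-1}\le C\,\frac{|x_1-x_0|}{\operatorname{dist}(x_0,\partial X)}.\tag{1}$$
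*In particular $u\in C^{1,\alpha}_{\rm loc}(X)$, where $\alpha=\frac1{q-1}$ for $q>2$ and $\alpha=1$ for $1<q\le2$.*

Throughout, $c$ and $C$ denote positive constants depending only on $b,X,Y,q,\delta,M,\eta$ and $\sup|u|$.

## 2. Previous results and what is new

For bilinear $b$, interior $C^1$ regularity is due to Rochet and Choné [RC] and to Carlier and Lachand-Robert [CLR]. Interior $C^{1,1}$ regularity for quadratic cost is due to Caffarelli and Lions [CL]. For general $b$ and uniformly convex costs, Chen [Ch] proved $C^1$ regularity. McCann, Rankin and Zhang [MRZ] improved this to $C^{1,1}$ and simplified the argument of [CL]. The last sentence of the Theorem is the main theorem of Wang and Zhou [WZ], whose proof follows [MRZ].

The argument of [MRZ, WZ] is the simplest earlier one that we know, and its bilinear version is also used in the recent paper [CFZ]. It bounds the distance between $u$ and one support on a small ball, by cutting $u$ at the point where that distance is largest. The main difficulty is to show that the cut region lies in a thin slab. This takes a fourth-order normal form for $b$, two changes of coordinates, and angle estimates for supporting hyperplanes on each side of the slab. A projection and slicing argument then bounds the energy from below. The argument starts from $C^1$ regularity or an approximation, and it ends with a criterion that converts pointwise expansions into a Hölder bound.

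**What is new** is a different competitor, built from two supports.

- Slab containment follows at once from the identity $\frac{a+a'}2=\max(a,a')-\frac{|a-a'|}2$.
- The lower energy bound is one integration by parts.
- No normal form, angle estimate, slicing, approximation or Hölder criterion is needed.

To our knowledge, estimate (1) and the extension in Section 4.1 are also new.

Several ingredients come from earlier work. Testing with the maximum of $u$ and a $b$-affine function, and balancing the energy on a thin section, come from [CLR, CL, MRZ]. The boundary bound in Step 2 goes back to [CLR, Ch]. Interpolating between two supports is an idea from Loeper's work on optimal maps [Lo]. The Lemma below is due to Kim and McCann [KM]. Section 3 proves all that it uses from these sources.

## 3. Proof of the Theorem

Condition (B3) enters only through the following standard fact.

**Lemma.**

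(a) *If $t\mapsto b_x(x_0,y_t)$ is affine on $[0,1]$, then $t\mapsto b(x,y_t)-b(x_0,y_t)$ is convex for every $x\in\overline X$.*

(b) *If $s\mapsto b_y(\xi_s,y)$ is affine on $[0,1]$, then $s\mapsto b(\xi_s,y')-b(\xi_s,y)$ is convex for every $y'\in\overline Y$.*

*Proof.* Fix $\tau\in(0,1)$. By (B1) and (B2), we can join $\xi_0=x_0$ to $\xi_1=x$ by a curve with $b_y(\xi_s,y_\tau)$ affine in $s$. Put $\psi(s)=\partial_t^2b(\xi_s,y_t)|_{t=\tau}$. Then $\psi''\ge0$ by (B3), and $\psi'(0)=0$ because $b_x(x_0,y_t)$ is affine in $t$. Hence $\psi(1)-\psi(0)\ge0$, which is (a). Part (b) follows by exchanging the roles of $x$ and $y$. ∎

To prove (1), set
$$r=|x_1-x_0|,\qquad m=|y_1-y_0|,\qquad d=\operatorname{dist}(x_0,\partial X),\qquad h=mr.$$
Since $m\le\operatorname{diam}Y$, we may assume that $r\le d$. We may also assume that $m>0$.

Join $y_0$ to $y_1$ by the curve $y_t\in\overline Y$ with $b_x(x_0,y_t)$ affine in $t$. Define
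$$\ell_t=u(x_0)+b(\cdot,y_t)-b(x_0,y_t),\qquad w=(\ell_{1/2}+h-u)_+,\qquad S=\{x\in\overline X:w(x)>0\}.$$
The competitor will be $u+w$. Since $w(x_0)=h$, we have $|S|>0$. Also $Dw=0$ a.e. outside $S$.

The function $\rho=(\ell_1-\ell_0)/m$ will serve as a coordinate across the slab. Its gradient is $(b_x(\cdot,y_1)-b_x(\cdot,y_0))/m$, so (B0) and (B1) give
$$\rho(x_0)=0,\qquad |D\rho|\ge c,\qquad \operatorname{Lip}\rho+|D^2\rho|\le C\quad\text{on }\overline X.\tag{2}$$

**Step 1: $S$ lies in a slab.** Since $y_0\in\partial^bu(x_0)$, we have $\ell_0\le u$. Since $y_1\in\partial^bu(x_1)$,
$$\ell_1-u\le(\ell_1-u)(x_1)\le(\ell_1-\ell_0)(x_1)=m\rho(x_1)\le Ch.$$
By part (a) of the Lemma,
$$\ell_{1/2}\le\frac{\ell_0+\ell_1}2=\max(\ell_0,\ell_1)-\frac m2|\rho|\le u+Ch-\frac m2|\rho|.$$
Thus $w+\frac m2|\rho|\le Ch$ on $S$, and therefore
$$w\le Ch\quad\text{and}\quad|\rho|\le Cr\qquad\text{on }S.\tag{3}$$

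**Step 2: the size of $w$.** We claim that
$$\int_Xw\ge ch|S|,\qquad\qquad\int_Xw+\int_{\partial X}w\le C\,\frac hd\,|S|.\tag{4}$$

Use the coordinates $z=b_y(x,y_{1/2})-b_y(x_0,y_{1/2})$, which change lengths, areas and volumes by bounded factors. In these coordinates $X$ is convex and contains the ball $B_{cd}(0)$. By part (b) of the Lemma, $u-\ell_{1/2}$ is a supremum of convex functions of $z$. So $\ell_{1/2}+h-u$ is concave, equals $h$ at $0$, and is positive exactly on $S$. Hence $S$ is convex and $w\ge h/2$ on $\frac12S$. This gives the first inequality.

The cone with vertex $0$ over $S\cap\partial X$ lies in $S$. The outer normal $\nu$ of the convex set $X\supset B_{cd}(0)$ satisfies $z\cdot\nu\ge cd$. Computing the volume of the cone, we get
$$|S|\ge\frac1n\int_{S\cap\partial X}z\cdot\nu\ge cd\,\mathcal H^{n-1}(S\cap\partial X).$$
Since $w\le Ch$ and $d\le C$, the second inequality follows. We now return to the original coordinates.

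**Step 3: minimality.** The function $u+w=\max(u,\ell_{1/2}+h)$ belongs to $U_0$. At almost every point of $S$, apply (H1) with $y=y_{1/2}$ and $p'=Du$, so that $p'-p=-Dw$. Together with (H2) and the bound $w\le C$, this gives
$$0\le L(u+w)-L(u)\le\int_X\Big(A(x,y_{1/2})\cdot Dw-\delta|Dw|^q+Cw\Big).$$
Integrate the first term by parts. By (H3) and (4),
$$\int_X|Dw|^q\le C\Big(\int_Xw+\int_{\partial X}w\Big)\le C\,\frac hd\,|S|.\tag{5}$$

**Step 4: a thin slab forces a large gradient.** The divergence theorem for the field $w\rho\,D\rho$ reads
$$\int_Xw\,|D\rho|^2=\int_{\partial X}\rho\,w\,\partial_\nu\rho-\int_X\rho\,\big(Dw\cdot D\rho+w\,\Delta\rho\big).$$
The left side is at least $ch|S|$, by (2) and (4). On the right only $S$ contributes, and there $|\rho|\le Cr$ by (3). Using (2), (4), (5) and Hölder's inequality, we obtain
$$ch|S|\le Cr\Big(\int_S|Dw|+\frac hd|S|\Big)\le Cr\Big(\Big(\frac hd\Big)^{1/q}+\frac hd\Big)|S|.$$
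Since $h/d\le m\le C$, we have $h/d\le C(h/d)^{1/q}$. Dividing by $r|S|$ gives $m\le C(mr/d)^{1/q}$, which is (1).

Finally, choose any $y(x)\in\partial^bu(x)$ for each $x\in X$. By (1), the map $x\mapsto b_x(x,y(x))$ is locally Hölder continuous with exponent $\alpha=\min\{1,\frac1{q-1}\}$. It agrees almost everywhere with the gradient of the Lipschitz function $u$. Hence $u\in C^{1,\alpha}_{\rm loc}(X)$. ∎

## 4. Complements

Nothing in this section is used in the proof above.

### 4.1. The weak Ma–Trudinger–Wang condition suffices

Condition (A3w) requires the inequality in (B3) only when $\partial_s\partial_t\,b(x(s),y(t))=0$ at $s=t=0$.

**Proposition.** *The Theorem holds with (A3w) in place of (B3).*

*Proof.* We use the quantitative quasiconvexity of Guillen and Kitagawa [GK, §2]. It says that under (B0)–(B2) and (A3w) there is an integer $N\ge1$ such that each function $\varphi$ considered in parts (a) and (b) of the Lemma satisfies
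$$\varphi(t)-\varphi(0)\le Nt\,\big(\varphi(1)-\varphi(0)\big)_+,\qquad0\le t\le1.\tag{6}$$
This extends to boundary points of $X$ and $Y$ by continuity. It also applies to subsegments and reversed segments. Starting from the higher endpoint shows that $\varphi\le\max(\varphi(0),\varphi(1))$. We must replace the two uses of the Lemma.

*Step 1.* Fix $x$ and let $\varphi(t)=\ell_t(x)$. Reversing $t$ if necessary, assume that $\varphi(0)\le\varphi(1)$, and put $E(t)=\varphi(1)-\varphi(t)\ge0$. For $t\le\frac12$, inequality (6) on $[t,1]$ gives $E(t+\frac1{4N})\ge\frac12E(t)$. Hence $E(\frac12)\ge4^{-N}E(0)$, that is,
$$\ell_{1/2}\le\max(\ell_0,\ell_1)-4^{-N}m|\rho|.$$
This gives (3) as before.

*Step 2.* Fix $z\in S$. Along the segment $sz$, $0\le s\le1$, the function $u-\ell_{1/2}$ is a supremum of functions $\varphi$ satisfying (6), with $\varphi(0)\le0$ and $\varphi(1)\le h-w(z)$. For all of them,
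$$\varphi\le\max(0,h-w(z))<h,\qquad\varphi\big(\tfrac1{2N}\big)\le\tfrac12\varphi(0)+\tfrac12\max(\varphi(0),\varphi(1))\le\tfrac h2.$$
So $S$ is star-shaped about $0$, and $w\ge h/2$ on $\frac1{2N}S$. This is all that the proof of (4) needs. Steps 3 and 4 are unchanged. ∎

### 4.2. On the hypotheses

**Rough integrands.** Smoothness of the integrand is not needed. The divergence in (H3) may be taken in the sense of distributions. Indeed, a bounded field $A$ with bounded divergence on a Lipschitz domain satisfies the Gauss–Green formula, with normal trace bounded by $\|A\|_\infty$ [An].

If $F^1$ is continuous on $\overline X\times\overline Y$, it also suffices to assume (H1) and (H3) for $y,y'$ in the open set $Y$. In that case (H1) extends to $y'\in\overline Y$ by continuity. Step 3 then proves the first inequality in (5) for $w=(b(\cdot,y)+a-u)_+$ with any $y\in Y$ and bounded $a$. By Fatou's lemma, this inequality passes to the limit $y\to y_{1/2}$.

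**The bound in (H3) cannot be allowed to blow up at $\partial Y$.** Take $X=(-1,1)$, $Y=(0,1)$, $b=xy$, $F^0=0$, and
$$F^1(x,y)=\int_0^yA(x,t)\,dt,\qquad A(x,y)=2y-\operatorname{Re}\sqrt{x+iy^2}.$$
Then $\partial_yA\ge1$, so (H1) holds with $q=2$. Moreover $|A|$ and $|\partial_xA|$ are at most $2/y$, which is bounded on compact subsets of $Y$.

The function $A(x,\cdot)$ vanishes at $y=4\sqrt{x_+/63}$. This is clear for $x\le0$, and for $x>0$ it follows from $(2y+iy/4)^2=\frac{63}{16}y^2+iy^2$. So a convex function with $u'=4\sqrt{x_+/63}$ minimizes the integrand pointwise. After adding a large constant, it is a minimizer in $U_0$ that is not $C^{1,1}$ near $0$.

Our proof uses (H3) only at $y_{1/2}$. Even for a bound that blows up at $\partial Y$, it therefore gives $C^{1,\alpha}_{\rm loc}$ regularity on every open set where $\partial^bu$ stays in a compact subset of $Y$.
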